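\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\wdth}{\mathrm{width}}
\newcommand{\hght}{\mathrm{height}}

\newcommand{\mill}[2]{%
  \fill[orange!25] (#1,1) rectangle (5.5,2.5) (5.5,0) rectangle (7,3.4)
                   (1.5,3.5) rectangle (#2,5) (0,2.8) rectangle (1.5,6);
  \fill[green!15]  (1.5,1) rectangle (#1,3.5) (0,0) rectangle (4.6,1)
                   (#2,2.5) rectangle (5.5,5) (2.4,5) rectangle (7,6);
  \draw (0,0) rectangle (7,6) (0,1)--(5.5,1) (1.5,1)--(1.5,6)
        (1.5,5)--(7,5) (5.5,0)--(5.5,5) (0,2.8)--(1.5,2.8)
        (5.5,3.4)--(7,3.4) (2.4,5)--(2.4,6) (4.6,0)--(4.6,1);
  \draw[ultra thick] (#1,1)--(#1,3.5) (1.5,3.5)--(#2,3.5)
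                     (#2,2.5)--(#2,5) (#1,2.5)--(5.5,2.5);
  \draw[dashed,->] (#1,2.2)--(7.4,2.2) node[right]{$\ell_1$};
  \draw[dashed,->] (#1-0.3,3.5)--(#1-0.3,-0.4) node[below]{$\ell_2$};
  \draw[dashed,->] (#2,3.8)--(-0.4,3.8) node[left]{$\ell_3$};
  \draw[dashed,->] (#2+0.3,2.5)--(#2+0.3,6.4) node[above]{$\ell_4$};
  \fill (#1,2.2) circle (0.1) (#1-0.3,3.5) circle (0.1)
        (#2,3.8) circle (0.1) (#2+0.3,2.5) circle (0.1);
  \node at (#1+0.35,1.4) {$s_1$}; \node at (1.95,3.15) {$s_2$};
  \node at (#2-0.35,4.6) {$s_3$}; \node at (5.05,2.8) {$s_4$};
}

\begin{document}

\title{A Short Proof of the Characterization of\\ Aspect Ratio Universal Layouts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subdivision of a rectangle into rectangles is \emph{aspect ratio universal} if it can be redrawn, with the same combinatorial structure, so that its faces have any prescribed aspect ratios. Felsner, Nathenson, and T\'oth proved that the weakly universal layouts are the sliceable ones, and that the strongly universal layouts are the one-sided sliceable ones or, equivalently, those with a unique transversal structure. We give a short, self-contained proof. Both obstructions to universality yield two disjoint sets of faces, one covering the width of the bounding box and the other covering its height. If the first set is made tall and the second flat, then each dimension of the box is smaller than the other.
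\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{layout} $\LL$ is a partition of an axis-parallel rectangle $R$, its \emph{bounding box}, into $n$ rectangles, its \emph{faces}. We assume that $\LL$ is \emph{generic}: at most three faces meet at any point. Layouts serve as floorplans and as cartograms, where one would like a single combinatorial structure to accommodate faces of many sizes and shapes. Eppstein et al.~\cite{EMSV} determined which layouts accommodate all areas. Felsner, Nathenson, and T\'oth~\cite{FNT} did the same for aspect ratios, and this note simplifies the proof of their characterization.

\subsection{Background and Terminology}
\label{ssec:def}

A \emph{segment} of $\LL$ is a maximal line segment that is a union of sides of faces and is not a side of $R$. A \emph{wall} is a segment or a side of $R$. By genericity, segments do not cross, and each endpoint of a segment $s$ is interior to a perpendicular wall $t$; we say that $s$ \emph{ends on} $t$. Two faces, or a face and a side of $R$, are \emph{in contact} if their intersection has positive length.

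\paragraph{Equivalence and Universality.}
A partition $\LL'$ of a rectangle $R'$ is \emph{weakly equivalent} to $\LL$ if it arises by moving the vertical and horizontal walls $s$ to new coordinates $x'(s)$ and $y'(s)$, respectively, so that every face $r$ becomes a nondegenerate rectangle $r'$ with the same left, right, top, and bottom walls. It is \emph{strongly equivalent} to $\LL$ if, in addition, it is generic and has the same contacts. See~\cite{ACFF,FNT} for other descriptions of these relations.

An \emph{assignment} $\alpha$ gives each face a positive number. A weak (strong) \emph{realization} of $\alpha$ is a weakly (strongly) equivalent $\LL'$ with $\hght(r')/\wdth(r')=\alpha(r)$ for all faces $r$. If every assignment has one, then $\LL$ is weakly (strongly) \emph{aspect ratio universal}, or \emph{ARU}.\footnote{In a weak realization, two segments may end at the same point of a third, from opposite sides. This convention is implicit in~\cite{FNT}, and Theorem~\ref{thm:weak} needs it: two columns of two squares each form a $2\times2$ grid. Our nonrealizability statements exclude generic and nongeneric realizations alike.}

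\paragraph{Sliceable and One-Sided Layouts.}
A \emph{sublayout} is a set of faces whose union is a rectangle; by genericity, its segments are segments of $\LL$. A \emph{slice} is a segment joining opposite sides of $R$. A layout is \emph{sliceable} if $n=1$ or some slice cuts it into two sliceable sublayouts. It is \emph{one-sided} if each segment is an entire side of some face. Both properties pass to sublayouts by restriction.

\paragraph{Transversal Structures.}
The vertices of the \emph{extended dual graph} $G^*(\LL)$ are the faces of $\LL$ and the four sides $S,W,N,E$ of $R$. The sides form the outer 4-cycle, and the inner edges are the contacts. This is a plane graph whose bounded faces are triangles. A \emph{transversal structure}~\cite{Fusy,He} colors the inner edges red and blue so that those at $S$ and $N$ are red, those at $W$ and $E$ are blue, and the color changes exactly four times around each inner vertex. The layout \emph{induces} one such structure, in which contacts along horizontal walls are red and contacts along vertical walls are blue.

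\paragraph{Windmills and Bricks.}
Let $X$ be a rectangle with corners $c_1,\dots,c_4$ in cyclic order; indices are taken modulo~4. Segments $s_1,\dots,s_4$ form a \emph{windmill} with \emph{center} $X$ if $s_i$ ends on $s_{i+1}$ at $c_i$ for all $i$. The center may consist of several faces.

A \emph{brick} consists of a segment $s$ and two segments $s_2,s_4$ that end on $s$ from opposite sides, with no segment ending on $s$ between them. We treat it like a windmill of width zero: we put $s_1=s_3=s$, and let $X$ be the part of $s$ between $s_2$ and $s_4$.

All properties in the theorems below are invariant under reflections and quarter turns. We may therefore assume that a given windmill or brick is placed as in Fig.~\ref{fig:rays}: we have $X=[x_1,x_3]\times[y_4,y_2]$, where $x_1,y_2,x_3,y_4$ are the coordinates of $s_1,s_2,s_3,s_4$, and these segments extend beyond $X$ downward, leftward, upward, and rightward, respectively.

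\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.7]
  \mill{3}{4}
  \node at (3.5,3) {$X$};
  \begin{scope}[xshift=11cm]
    \mill{3.5}{3.5}
  \end{scope}
\end{tikzpicture}
\caption{A windmill (left) and a brick (right), with the rays $\ell_i$ of Lemma~\ref{lem:rays} and their starting points $p_i$. No face is crossed by both a horizontal and a vertical ray.}
\label{fig:rays}
\end{figure}

\subsection{Our Results}
\label{ssec:results}

We give a new proof of both parts of the characterization in~\cite{FNT}.

\begin{restatable}{theorem}{weaktheorem}
\label{thm:weak}
The weakly ARU generic layouts are exactly the sliceable ones.
\end{restatable}

\begin{restatable}{theorem}{strongtheorem}
\label{thm:strong}
Each of the following conditions on a generic layout $\LL$ implies the other two:
\begin{enumerate}
\item[(i)] $\LL$ is strongly ARU;
\item[(ii)] $\LL$ is sliceable and one-sided;
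\item[(iii)] $G^*(\LL)$ has exactly one transversal structure.
\end{enumerate}
\end{restatable}

\paragraph{Relation to Earlier Work.}
The main task is to show that a windmill prevents universality. The proof in~\cite{FNT} reduces, by induction, to layouts without nontrivial sublayouts. It extends the segments of the windmill to rays, splits the faces they cross, follows the rays as they deform into monotone paths, and estimates the bounding boxes of the four regions between these paths. One-sidedness requires a separate reduction. The equivalence of (ii) and (iii) is derived from the theorem that flips connect all transversal structures of a graph~\cite{Fusy}. A second proof of (i)$\Rightarrow$(iii) in~\cite{FNT} relies on Schramm's square tiling theorem~\cite{Schramm}.

We keep two ideas from~\cite{FNT}: shooting four rays from a windmill, and using tall and flat faces to force contradictory bounds on the shape of $R'$. The new step is to run the rays \emph{alongside} the segments and to use \emph{only the faces they cross}. The splitting, the deformed paths, the regions, and both reductions are then replaced by one inequality and its mirror image, which apply to windmills and bricks alike (Lemma~\ref{lem:rays}). For (iii), we replace flip connectivity by a direct induction. The only outside result we use is Euler's formula.

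There is also an electrical analogue. Under the correspondence of Brooks et al.~\cite{BSST}, aspect ratios are resistances, and Theorem~\ref{thm:weak} parallels Duffin's theorem~\cite{Duffin} that the directions of the currents are independent of the resistances precisely in series-parallel networks. Our proof does not need this translation.

\paragraph{Organization.}
Section~\ref{sec:aru} begins with the realizable cases. Subsection~\ref{ssec:obstructions} treats the two obstructions, and Subsection~\ref{ssec:transversal} treats transversal structures. Section~\ref{sec:con} contains closing remarks.

\section{Aspect Ratio Universality}
\label{sec:aru}

The easy direction is proved by gluing, as in~\cite{FNT}.

\begin{lemma}\label{lem:glue}
A sliceable layout is weakly ARU. If it is also one-sided, then it is strongly ARU.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Cut along a slice $s$, say a horizontal one. Realize the given assignment on both parts, scale them to equal width, and stack them. This is a weak realization. In the one-sided case, use strong realizations of the parts. Since $s$ is a side of a face $r$, segments end on $s$ from one side only, so the result is generic. The contacts across $s$ are unchanged: they pair $r$ with every face along the other side of $s$.
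\end{proof}

\subsection{Windmills and Bricks}
\label{ssec:obstructions}

We first locate the obstructions. The statement about windmills is well known~\cite{ABP}; we include a proof for completeness.

\begin{lemma}\label{lem:find}
A layout that is not one-sided contains a brick. A layout that is not sliceable contains a windmill.
\end{lemma}
\begin{proof}
If a segment $s$ is not a side of a face, then segments end on $s$ from both sides. Two that are consecutive along $s$ come from opposite sides, and they give a brick.

If $\LL$ is not sliceable, pass to a sublayout with at least two faces and no slice. Some segment ends on the bottom side of its bounding box, for otherwise the top side of the bottom face would be a slice. Let $s_1$ be a longest such segment. As there is no slice, $s_1$ ends on a segment $s_2$ at a point $c_1$, and $s_2$ ends on a segment $s_3$ at a point $c_2$. Since $s_3$ reaches higher than $s_1$, it cannot reach the bottom side, so its lower endpoint $c_3$ lies on a segment $s_4$. We have found a \emph{spiral}: $s_i$ ends on $s_{i+1}$ at $c_i$ for $i=1,2,3$, and the fourth corner $c_4$ of the rectangle spanned by $c_1,c_2,c_3$ is interior to $s_1$.

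Now take a spiral whose rectangle has minimum area. Its segment $s_4$ runs from $c_3$ toward $c_4$ and cannot cross $s_1$. If it ended before $c_4$, on a segment $s_5$, then $s_2,s_3,s_4,s_5$ would be a spiral with a smaller rectangle. So it ends at $c_4$, and the spiral is a windmill.
\end{proof}

We need just one property of weak equivalence. Suppose that a horizontal line segment avoids all horizontal walls and runs rightward from a wall $s$ to a wall $t$. The right wall of each face it crosses is the left wall of the next. Hence, in every weakly equivalent $\LL'$,
\begin{equation}\label{eq:chain}
x'(s)<x'(t),\ \text{ and the $x$-projections of the crossed faces cover }[x'(s),x'(t)].
\end{equation}
The same holds in the vertical direction.

\begin{lemma}\label{lem:rays}
For every windmill or brick in $\LL$, there is an assignment with no weak realization in which $x'(s_1)\le x'(s_3)$ and $y'(s_4)\le y'(s_2)$.
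\end{lemma}
\begin{proof}
Draw four rays in $\LL$, as in Fig.~\ref{fig:rays}:
\begin{align*}
\ell_1&\text{ rightward from }p_1=(x_1,\,y_4-\varepsilon), &
\ell_2&\text{ downward from }p_2=(x_1-\varepsilon,\,y_2),\\
\ell_3&\text{ leftward from }p_3=(x_3,\,y_2+\varepsilon), &
\ell_4&\text{ upward from }p_4=(x_3+\varepsilon,\,y_4).
\end{align*}
Here $\varepsilon>0$ is so small that $p_i\in s_i$ for all $i$ and no ray runs along a wall. Let $A$ be the set of faces whose interior meets $\ell_1$ or $\ell_3$, and let $B$ be the set of faces whose interior meets $\ell_2$ or $\ell_4$.

Every axis-parallel rectangle that meets both $\ell_i$ and $\ell_{i+1}$ contains $p_i$. For example, $\ell_1$ runs rightward from $p_1$, while all of $\ell_2$ lies to the left of $p_1$; the other cases are rotations of this one. Since $p_i$ lies on a segment, it is not in the interior of any face. Thus the nonempty sets $A$ and $B$ are disjoint, and $|A|,|B|<n$.

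Assign aspect ratio $n$ to the faces in $A$ and $1/n$ to all others. Suppose that a weak realization satisfies the two inequalities. By~\eqref{eq:chain}, the $x$-projections of the faces in $A$ cover the interval from the left side of $R'$ to $x'(s_3)$, and the interval from $x'(s_1)$ to the right side of $R'$. As $x'(s_1)\le x'(s_3)$, they cover the whole width of $R'$. In the same way, the faces in $B$ cover its whole height. Therefore
\begin{align*}
\wdth(R')&\le\sum_{r\in A}\wdth(r')=\frac1n\sum_{r\in A}\hght(r')<\hght(R'),\\
\hght(R')&\le\sum_{r\in B}\hght(r')=\frac1n\sum_{r\in B}\wdth(r')<\wdth(R'),
\end{align*}
a contradiction.
\end{proof}

\begin{corollary}\label{cor:obstruct}
A layout with a windmill is not weakly ARU. A layout with a brick is not strongly ARU.
\end{corollary}
\begin{proof}
For a windmill, every weak realization satisfies the two inequalities of Lemma~\ref{lem:rays}: apply~\eqref{eq:chain} to a horizontal and a vertical line segment across $X$.

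For a brick, every strong realization satisfies them. The first holds because $s_1=s_3$. For the second, the face to the left of $X$ has top wall $s_2$, and the face to the right of $X$ has bottom wall $s_4$. These faces remain in contact, so $y'(s_4)<y'(s_2)$.
\end{proof}

\weaktheorem*
\begin{proof}
Sliceable layouts are weakly ARU by Lemma~\ref{lem:glue}. All others contain a windmill by Lemma~\ref{lem:find}, and Corollary~\ref{cor:obstruct} applies.
\end{proof}

\subsection{Uniqueness of the Transversal Structure}
\label{ssec:transversal}

The next proof applies Fusy's count of bichromatic angles~\cite[Lemma~1]{Fusy} separately to the two sides of a face that spans the bounding box.

\begin{lemma}\label{lem:unique}
If $\LL$ is sliceable and one-sided, then $G^*(\LL)$ has only one transversal structure.
\end{lemma}
\begin{proof}
Some face $r$ touches two opposite sides of $R$, say $W$ and $E$: take the only face if $n=1$, and a face with a slice as a side otherwise. The path $WrE$ divides $G^*(\LL)$ into two triangulated quadrilaterals. Each either has no inner vertex, so that its only inner edge is $rN$ or $rS$, or is the extended dual graph of the sublayout above or below $r$, with $r$ in place of $S$ or $N$. We show that in any transversal structure, all edges at $r$ except $rW$ and $rE$ are red. The structure then restricts to transversal structures of these sublayouts, and induction on $n$ finishes the proof.

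Color the four outer edges blue. Let $Q$ be either quadrilateral, and let $k$ be its number of inner vertices. By Euler's formula, $Q$ contains $2k+2$ triangles, each with zero or two bichromatic angles. Within $Q$, there are four such angles at each inner vertex, two at $N$ or $S$, none at $W$ and $E$, and some number $m_Q$ at $r$. Hence
\[
4k+2+m_Q\le 2(2k+2),\qquad\text{that is,}\qquad m_Q\le2 .
\]
The two numbers $m_Q$ add up to $4$. So equality holds for both, and no triangle is monochromatic. The triangle of $Q$ on the edge $rW$ has two blue edges at $W$, so its other edge at $r$ is red. The same goes for $rE$. This accounts for both color changes at $r$ in $Q$, so all edges at $r$ inside $Q$ are red.
\end{proof}

For the converse we perform one flip of an alternating 4-cycle~\cite{Fusy}, as in~\cite{FNT}.

\begin{lemma}\label{lem:flip}
If $\LL$ is not one-sided or not sliceable, then $G^*(\LL)$ has at least two transversal structures.
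\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:find} to find four faces $r_1,\dots,r_4$ that surround a center $X$. If $\LL$ is not one-sided, take a brick. Let $r_1$ and $r_3$ be the faces to the left and right of $X$, and let $r_2$ and $r_4$ be the third faces at its upper and lower endpoints. If $\LL$ is one-sided, take a windmill, and let $r_i$ be a face with side $s_i$. It lies on the far side of $s_i$ from $X$, since $s_{i-1}$ ends on the near side.

In both cases, $r_i$ and $r_{i+1}$ are in contact along $s_{i+1}$. So the colors of the induced transversal structure alternate along the cycle $C=r_1r_2r_3r_4$. The edges inside $C$ are the contacts contained in $X$, and there is at least one. Those at $r_i$ lie along $s_i$, so they all have the same color.

Exchange red and blue inside $C$. At each $r_i$, there is exactly one color change on the inner side of $C$, both before and after the exchange. At every other vertex, either all edges change color or none does, and no edge at an outer vertex changes. We obtain a second transversal structure.
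\end{proof}

\strongtheorem*
\begin{proof}
Lemma~\ref{lem:glue} gives (ii)$\Rightarrow$(i). Lemma~\ref{lem:find} and Corollary~\ref{cor:obstruct} give (i)$\Rightarrow$(ii), since strong realizations are also weak realizations. Lemmas~\ref{lem:unique} and~\ref{lem:flip} give (ii)$\Leftrightarrow$(iii).
\end{proof}

\section{Conclusions}
\label{sec:con}

Windmills and bricks obstruct aspect ratio universality for the same reason: they allow the width and the height of the bounding box to be covered by disjoint sets of faces. The proof also shows that a layout with $n$ faces is weakly (strongly) ARU as soon as all assignments with values in $\{n,1/n\}$ have weak (strong) realizations.

Felsner, Nathenson, and T\'oth also recognize the dual graphs of strongly ARU layouts in quadratic time. That algorithm is a separate result, which we have not revisited. They ask whether it can be made faster, and whether the dual graphs of sliceable layouts can be recognized in polynomial time.

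\end{document}
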